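# The geography of prime $\mathbb Q$-Fano threefolds of genus one with $\frac1r(1,1,r-1)$-singularities via elliptic fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which baskets occur on prime $\mathbb Q$-Fano 3-folds of genus one that have a K3 anticanonical divisor and singularities $\frac1{r_i}(1,1,r_i-1)$. Such a 3-fold exists if $\sum\lfloor r_i/2\rfloor\le5$. Apart from the indices $(7,7)$, which do occur, it can exist only if $\sum\lfloor (r_i-1)/2\rfloor\le5$. We realize 80 Hilbert series, 52 of them in codimension at least five. The list is complete for odd Gorenstein index, for at most two singular points, and when some local index is at least eight. Both directions rest on a correspondence with elliptic fibrations over $\mathbb P^2$.

2020 *Mathematics subject classification*: 14J45, 14E30, 14J28

## 1. Introduction

### 1.1. The geography of $\mathbb Q$-Fano 3-folds

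A *$\mathbb Q$-Fano 3-fold* is a complex projective 3-fold $X$ with terminal singularities and ample $-K_X$. Its *genus* is $h^0(-K_X)-2$. The genus and the basket of singularities determine the anticanonical Hilbert series. The Graded Ring Database lists tens of thousands of numerical candidates [ABR], [BK], and a first task of the classification is to decide which of them occur.

### 1.2. Prime $\mathbb Q$-Fano 3-folds of genus one

#### 1.2.1. Previous research

In anticanonical codimension at most three, weighted complete intersections and Pfaffians supply the examples [IF], [ABR]. In codimension four there are systematic constructions by unprojection [BKR] and by key varieties [CD], [T2]. Much less is known in higher codimension, especially for small genus and Picard number one.

Takagi studied prime 3-folds with $\frac12(1,1,1)$-singularities and genus at least two through Sarkisov links [T1]. In [T3] he turned to genus one, and he constructed and characterized two classes with six such singularities. These have codimension four.

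#### 1.2.2. The aim of this paper

We treat genus one with singularities $\frac1r(1,1,r-1)$ of arbitrary indices. These are the quotient singularities that allow a smooth orbifold curve as an anticanonical curve section.

**Definition 1.1.** We call $X$ *prime* if $\operatorname{Cl}X=\mathbb ZK_X$. Unlike [T3], we do not allow torsion.

A *signature* is an unordered tuple $\mathbf r=(r_1,\dots,r_N)$ of integers $r_i\ge2$, with $N\ge1$. It *occurs* if there is a prime $\mathbb Q$-Fano 3-fold $X$ of genus one such that

- the singularities of $X$ are exactly $N$ points of types $\frac1{r_i}(1,1,r_i-1)$, and
- some member of $|-K_X|$ has only Du Val singularities.

Throughout we put $n_i=r_i-1$ and $n=\sum n_i$. By Riemann–Roch, genus one means $(-K_X)^3=\sum n_i/r_i$.

### 1.3. Main result

**Theorem 1.2.**

1. *A signature occurs if $\sum\lfloor r_i/2\rfloor\le5$, or if it is one of*
$$(12),\ (8,2,2),\ (6,4,2),\ (4,4,4),\ (6,6),\ (7,6),\ (7,7).$$
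2. *If $\mathbf r$ occurs and some $r_i\ge8$, then $\mathbf r$ is one of*
$$(8),\ (9),\ (10),\ (11),\ (12),\ (8,2),\ (8,3),\ (9,2),\ (9,3),\ (8,2,2).$$
3. *If $\mathbf r$ occurs, then $\sum\lfloor(r_i-1)/2\rfloor\le5$ or $\mathbf r=(7,7)$.*

**Corollary 1.3.** *The list in Theorem 1.2 (1) is complete in each of the following cases: all $r_i$ are odd; $N\le2$; some $r_i\ge8$. In particular, exactly 19 signatures of odd Gorenstein index occur, namely $(7,7)$ and those with $n\le10$.*

Part (1) contains 80 signatures, and 52 of them have $n\ge7$. The codimension is at least $n-2$ (Remark 2.4). These 52 therefore lie beyond codimension four, and $(7,7)$ has codimension at least ten.

### 1.4. The method and its sources

The anticanonical net of $X$ defines an elliptic fibration over $\mathbb P^2$, and the surfaces over lines are K3 surfaces. We prove that a fibration with the appropriate lattice conversely contracts to a prime $\mathbb Q$-Fano 3-fold. Existence thus becomes the problem of extending an elliptic K3 surface from a line to the plane. The restrictions come from the Noether–Lefschetz numbers of a pencil of these surfaces.

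The following ingredients are taken from earlier work.

- We use the deformation arguments of Beauville [Be] and Sano [Sa], and the equations of Lekili and Polishchuk [LP] for Smyth's spaces of pointed genus one curves [Sm].
- Projection followed by smoothing was used for $\frac12(1,1,1)$-points in [T1].
- Our simplest equations are Tate forms as in [BIKMSV].
- The identities (3.3) are analogues of the anomaly equations of elliptic Calabi–Yau 3-folds [GM]. For the relation of those equations, and of Noether–Lefschetz numbers, to modular and Jacobi forms, see [FC], [FKS].

### 1.5. What remains open

Theorem 1.2 does not decide the remaining signatures with $N\ge3$, all $r_i\le7$ and $\sum\lfloor(r_i-1)/2\rfloor\le5<\sum\lfloor r_i/2\rfloor$. The one with the smallest $n$ is $(2^6)$, the subject of [T3]. We do not count deformation families, and we do not treat other terminal quotient singularities.

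### 1.6. Structure of the paper

Section 2 establishes the correspondence with elliptic fibrations. Section 3 computes Noether–Lefschetz numbers and shows how to lower an index. Theorem 1.2 (1) is proved in Section 4, and (2) and (3) in Section 5.

**Notation and Conventions.**

- A *Weierstrass model* is a fibration $\overline Y\colon y^2=x^3+fx+g$ over $\mathbb P^2$, with $\deg f=8$ and $\deg g=12$.
- A *$(4,6)$-point* is a point $o\in\mathbb P^2$ with $\operatorname{mult}_of\ge4$ and $\operatorname{mult}_og\ge6$.
- $H$ denotes the pull-back of a line. A line and its equation have the same name.

## 2. The elliptic fibration underlying $X$

We attach a lattice to a signature in Subsection 2.1. Subsections 2.2 and 2.3 give the two directions of the correspondence.

### 2.1. The lattice of a signature

Let $I$ be the disjoint union of the *blocks* $I_i=\{(i,k):1\le k\le n_i\}$. Let $L$ be the lattice with basis $F$ and $E_{i,k}$ defined as follows. For each $i$, the $E_{i,k}$ form a chain of $(-2)$-classes, and different chains are orthogonal. We have $F^2=0$ and $F\cdot E_{i,k}=0$, except that $F\cdot\sigma_i=1$ for $\sigma_i:=E_{i,n_i}$. Put
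$$e_{(i,k)}=\sum_{l\ge k}E_{i,l},\qquad M_i=F-\sum_{k<n_i}E_{i,k},$$
$$D=F+\sum_{i,k}\frac k{r_i}E_{i,k}=F+\sum_i\frac1{r_i}\sum_{\alpha\in I_i}e_\alpha .$$
Then $D\cdot E_{i,k}=0$ and $D^2=\sum n_i/r_i$.

We have $L\simeq U\oplus W(-1)$, where $W(-1)=F^\perp/F$. Explicitly,
$$W=\Big\{v=\sum v_\alpha e_\alpha:\sum v_\alpha=0\Big\},\qquad Q(v)=\sum_\alpha v_\alpha^2+\sum_i\Big(\sum_{\alpha\in I_i}v_\alpha\Big)^2 .$$
A *root pair* is a two-element subset of a block. The roots of $W$ are the vectors $e_\alpha-e_{\alpha'}$ for root pairs $\{\alpha,\alpha'\}$.

**Lemma 2.1.** *Let $S$ be an elliptic K3 surface with fiber class $F$.*

1. *A $(-2)$-class $s$ with $s\cdot F=1$ that is nonnegative on all fiber components is the class of a section.*
2. *Suppose that $L\subset\operatorname{Pic}S$ and that the $\sigma_i$ define distinct points of the generic fiber. If $\rho\notin L$ is a $(-2)$-class with $\rho\cdot F=0$, then the integers $\rho\cdot e_\alpha$ differ from each other by at most one.*

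*Proof.* (1) Write $s=\Gamma+V$, with $\Gamma$ a section and $V$ effective and vertical. Then $s^2=-2+\Gamma\cdot V+s\cdot V$, so $\Gamma\cdot V=s\cdot V=0$. Hence $V^2=0$, and $V$ is a multiple of $F$. This multiple is zero.

(2) In the definite lattice $F^\perp/F$, the vector $v=e_\alpha-e_\beta$ has norm 2 or 4, so $|\rho\cdot v|\le2$. Suppose equality holds. If the norm is 2, then $\rho\in L$. If it is 4, then $\alpha,\beta$ lie in different blocks and $v$ is a sum of two roots. So $v$ is trivial on the generic fiber, and two of the $\sigma_i$ coincide there. ∎

**Lemma 2.2.** *Let $S$ be a K3 surface with $\operatorname{Pic}S\simeq L$. The isomorphism can be chosen so that $F$ is the class of an elliptic fibration, the $\sigma_i$ are disjoint sections, and the reducible fibers have components $E_{i,1},\dots,E_{i,n_i-1},M_i$ for $n_i\ge2$. No section is disjoint from all the $\sigma_i$.*

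*Proof.* After reflections and a change of sign, $F$ is nef and the listed classes are the simple roots of $F^\perp$. Lemma 2.1 (1) then applies to the $\sigma_i$.

The Mordell–Weil group is $\{\sum a_i\sigma_i:\sum a_i=0\}$. The vectors of norm 4 outside the root lattice of $W$ have the form $e_\alpha-e_\beta$. So if a section $s$ is disjoint from all the $\sigma_i$, then each $s-\sigma_i$ is a difference of two of the $\sigma$'s. This gives $s=\sigma_1+\sigma_j-\sigma_k$ with $k\ne1,j$. But then $s-\sigma_k$ is not such a difference. ∎

### 2.2. From $X$ to an elliptic fibration

We use the following theorem of Sano [Sa, Thm. 1.9]. If a $\mathbb Q$-Fano 3-fold has an anticanonical divisor with only Du Val singularities, then the pair deforms to a pair whose only singularities have the form $\frac1r(a,r-a)\subset\frac1r(1,a,r-a)$.

We also use a consequence of inversion of adjunction.

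$(*)$ *Let $Y$ be a terminal crepant model of $\overline Y$ over $\mathbb P^2$. If the surface in $\overline Y$ over a line has only Du Val singularities, then so does the surface in $Y$ over that line, and the two have the same minimal resolution.*

Indeed, the two pairs are crepant birational and purely log terminal.

**Proposition 2.3.** *Suppose that $\mathbf r$ occurs. Then $X$ can be chosen so that its economic resolution $\psi\colon Y\to X$ has the following properties.*

1. *The system $|-K_Y|$ defines an equidimensional elliptic fibration $\pi\colon Y\to\mathbb P^2$.*
2. *For the surface $S$ over a very general line, $\operatorname{Pic}Y=\operatorname{Pic}S=L$, and the exceptional divisors of $\psi$ restrict to the $E_{i,k}$.*
3. *All members of a general pencil in $|-K_Y|$ are K3 surfaces with Du Val singularities.*

*Proof.* By Sano's theorem we may assume that $S_X\in|-K_X|$ is quasi-smooth. The economic resolution is the toric resolution that extracts, over the $i$-th point, the divisors $E_{i,k}$ of weights $\frac1{r_i}(k,k,r_i-k)$ and discrepancies $k/r_i$. The strict transform $S\in|-K_Y|$ is the minimal resolution of $S_X$. With $F=-K_Y|_S$, restriction identifies $\operatorname{Pic}Y$ with $L\subset\operatorname{Pic}S$, and it sends $\psi^*(-K_X)$ to $D$.

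The sublattice $L$ is primitive. Indeed, $\operatorname{Pic}S/L$ is the class group of the affine cone over $S_X$. The links of the cones over $S_X$ and $X$ have the same fundamental group by the local Lefschetz theorem [Ha]. The cone over $X$ is factorial, so its link has no nontrivial cyclic cover. Hence $\operatorname{Pic}S/L$ has no torsion.

Next we follow [Be], using the orbifold sequence
$$0\to\Omega_X^2\to T_X(-\log S_X)\to T_{S_X}\to0 .$$
The map $H^1(T_{S_X})\to H^2(\Omega_X^2)\simeq\mathbb C$ is dual to the restriction of $H^{1,1}$, so it is surjective. Thus $H^2(T_X(-\log S_X))=0$, and deformations of the pair dominate the locally trivial polarized deformations of $S_X$. We may therefore assume $\operatorname{Pic}S=L$.

Suppose that a curve $\Gamma$ has $F\cdot\Gamma<0$. It is not exceptional, so its class in $\operatorname{Cl}S_X=\mathbb ZF$ is positive. Every member of $|F|$ then consists of $\Gamma$ and exceptional curves, contradicting $h^0(F)=2$. So $F$ is nef and $|F|$ is free. Since $H^1(\mathcal O_Y)=0$, the system $|-K_Y|$ is free. No divisor is mapped to a point, since $\operatorname{Pic}Y\to\operatorname{Pic}S$ is injective. This proves (1) and (2).

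The 3-fold $Y$ is a crepant resolution of its Weierstrass model [Na]. Over a $(4,6)$-point, the blow-up with weights $(1,1,2,3)$ would give a crepant divisor, which would appear on $Y$. So there is no such point, and only finitely many lines through a given point make the restricted equation non-minimal there.

The fibers along any curve other than a line are generically irreducible, by (2). If $f$ and $g$ vanish on such a curve, then $g$ vanishes to order one, so a general tangent line gives a minimal equation. Hence only finitely many lines give a non-minimal equation, and (3) follows from $(*)$. ∎

**Remark 2.4.** The ring of a general curve section is $\bigoplus_kH^0(C,\sum\lfloor kn_i/r_i\rfloor p_i)$, with $C$ an elliptic curve. In degree $k$ with $2\le k\le r_i$, a pole of order $k-1$ is allowed at $p_i$. Products of elements of lower degree have pole order at most $k-2$. This forces $n-1$ generators of degree at least two, so $X$ has codimension at least $n-2$.

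### 2.3. From an elliptic fibration to $X$

**Lemma 2.5.** *Let $X$ be a $\mathbb Q$-Fano 3-fold of genus one with a Du Val anticanonical divisor, whose non-Gorenstein points have types $\frac1{r_i}(1,1,r_i-1)$. If every $\mathbb Q$-Cartier Weil divisor class is a multiple of $K_X$, then $\mathbf r$ occurs.*

*Proof.* Sano's theorem smooths the Gorenstein singularities, and the quotient singularities are rigid. Resolve the latter throughout the family. The fibers then satisfy $\operatorname{Pic}=H^2(\,\cdot\,,\mathbb Z)$. This group is constant, because Milnor fibers of isolated 3-fold hypersurface singularities are 2-connected. Hence the general deformation of $X$ is prime. ∎

**Proposition 2.6.** *Let $\overline Y$ be a Weierstrass model without $(4,6)$-points, and suppose that the K3 surface $S$ over a very general line has $\operatorname{Pic}S=L$. Suppose that the $\sigma_i$ come from rational sections of $\overline Y$. Suppose also that the reducible fibers lie over lines $\ell_i$, and that their components are not permuted by monodromy. Then $\mathbf r$ occurs.*

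*Proof.* A general line through any point gives a Du Val surface, so $\overline Y$ is canonical. Let $\pi\colon Y\to\mathbb P^2$ be a $\mathbb Q$-factorial terminal crepant model. It is Gorenstein, hence factorial, and $-K_Y=H$. By $(*)$, no divisor is mapped to a point.

The curves $E_{i,k}$ are cut out by prime divisors of $Y$, which we denote in the same way. A divisor class trivial on $S$ is vertical, and it is then trivial. So $\operatorname{Pic}Y=L$.

*Step 1.* Put $D=H+\sum(k/r_i)E_{i,k}$. It is $\pi$-nef outside finitely many fibers. A $(K_Y+\varepsilon D)$-minimal model program over $\mathbb P^2$ therefore consists of flops, and we may assume that $D$ is $\pi$-nef.

*Step 2. Each $\sigma_j$ is mapped isomorphically onto $\mathbb P^2$.* Let $o\in\mathbb P^2$, and let $S_o$ be the minimal resolution of the surface over a general line through $o$. Pull-back gives $L\subset\operatorname{Pic}S_o$. Let $C$ be a component of a reducible fiber of $S_o$.

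If $C\notin L$, the integers $C\cdot e_\alpha$ differ by at most one by Lemma 2.1 (2). Their positive combination $C\cdot D$ is nonnegative, so each of them is nonnegative. If $C\in L$, then $C$ is one of the simple roots $E_{i,k}$ ($k<n_i$) or $M_i$, because these classes are effective and $C$ is irreducible.

In both cases $\sigma_j\cdot C\ge0$. By Lemma 2.1 (1), the divisor $\sigma_j$ pulls back to a section of $S_o$. So it contains no curve over $o$, and the claim follows.

*Step 3.* The divisor $D$ is numerically trivial on $\sigma_i\simeq\mathbb P^2$, since it is trivial on $\sigma_i\cap S$. For $k<n_i$, it is nef on the fibers of the ruled surface $E_{i,k}\to\ell_i$ and trivial on the general one. So it is numerically a multiple of a fiber. Since $E_{i,k}\cap E_{i,k+1}$ contains a horizontal curve, descending induction shows that $D$ is trivial on every $E_{i,k}$.

It follows that $D$ is nef and $D^3=D^2H>0$. By the base point free theorem, it defines a birational contraction $\psi\colon Y\to X$.

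*Step 4.* A contracted prime divisor $G$ has $D^2G=0$. Its class is then a combination of the $E_{i,k}$, and restriction to $S$ shows that $G$ is one of them. Therefore $\operatorname{Cl}X=\mathbb ZK_X$, the divisor $-K_X$ is ample, and
$$K_Y=\psi^*K_X+\sum(k/r_i)E_{i,k}.$$
So $X$ is terminal and has genus one.

The pair $(X,\psi(S))$ is crepant to $(Y,S)$. Hence $\psi(S)$ is normal, and it is obtained from $S$ by contracting the $N$ chains. At the $i$-th point, $-K_X$ restricts to the class of a curve transversal to the end of the chain. This class generates the local class group of the $A_{n_i}$-singularity, and it is the class of a coordinate axis of the smooth cover.

So the preimage of $\psi(S)$ in the index one cover of $X$ is a smooth Cartier divisor, and the singularity of $X$ is $\frac1{r_i}(1,1,r_i-1)$. Elsewhere $X$ is Gorenstein, and Lemma 2.5 applies. ∎

## 3. Noether–Lefschetz numbers

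In this section $\mathbf r$ occurs, $n\ge6$, and $Y$ is as in Proposition 2.3. We encode the special fibers of $\pi$ in an integer-valued measure on the partitions of $I$. We compute its basic invariants in Subsection 3.2 and give a first application in Subsection 3.3.

### 3.1. The Jacobi form

Blow up a general fiber of $\pi$ to obtain a K3 fibration $\widetilde Y\to\mathbb P^1$. Since $-K_{\widetilde Y}$ is a fiber, the Hodge bundle has degree one. After a base change of some degree $d$, the family has an analytic simultaneous resolution $\mathcal S\to B$. The *multiplicity* of a class $\rho\in\operatorname{Pic}\mathcal S_t\setminus L$ is the vanishing order at $t$ of its period.

For $m\in\mathbb Z$ and $w\in W^*$ we define $c(m,w)$ as follows.

- If $2m>Q(w)$, count with multiplicity the pairs $(t,\rho\bmod F)$ such that $\rho\cdot F=0$, $\rho^2=-2m$, and $\rho$ induces $w$ on $W$. Then divide by $d$.
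- If $2m=Q(w)$ and $w\in W$, put $c(m,w)=-1$.
- Otherwise put $c(m,w)=0$.

These numbers are integers, because the product of the periods being counted is invariant under local monodromy.

We use the theorem of Borcherds [Bo] and Kudla–Millson in the form of [KMPS, §0.2]. It says that $c(m,w)$ is the coefficient of $q^{m-Q(w)/2}$ in the component $w+W$ of a holomorphic modular form of weight $(22-\operatorname{rank}L)/2$ for the dual Weil representation of $L$. Pairing with the theta series of $W$ shows that
$$\phi(\tau,z)=\sum c(m,w)\,q^me^{2\pi i\,w\cdot z}$$
is a holomorphic Jacobi form of weight 10 and index $W$. In particular,
$$\phi(\tau,0)=-E_4E_6=-1+264q+\cdots.\tag{3.1}$$

We have $W^*=\mathbb Z^I/\mathbb Z(1,\dots,1)$. By Lemma 2.1 (2), a nonzero $w$ with $c(1,w)\ne0$ is a root of $W$ or a characteristic function $1_A$.

A *partition* will mean an unordered decomposition $A\,|\,I\setminus A$ into two nonempty sets. Define measures on the partitions by
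$$\mu(A)=c(1,1_A)\ge0,\qquad \nu(A)=\begin{cases}\mu(A)-1&\text{if one side is a root pair,}\\ \mu(A)&\text{otherwise.}\end{cases}$$
Both are invariant under permutations within blocks, since these are generated by reflections in roots.

Let $|\nu|$ be the total mass. For $T\subset I$ of even size, put
$$\Phi(T)=\sum_{|A\cap T|\text{ odd}}\nu(A),$$
where the sum runs over partitions. For any $T\subset I$, put
$$\kappa(T)=|T|+\#\{i:|T\cap I_i|\text{ is odd}\}.$$
For even $|T|$, the number $\kappa(T)$ is the minimum of $Q$ on $\{v\in W:v\equiv1_T\bmod2\}$. It is attained with entries $0,\pm1$.

### 3.2. Identities and inequalities

**Lemma 3.1.** *The partitions separating a given root pair in $I_i$ have $\mu$-mass $2(n_i+12)$.*

*Proof.* Put $m=n_i$, $Z=\sum_{k<m}E_{i,k}$ and $M=H-Z$. Each component $E$ of $Z$ is a Hirzebruch surface with $H^2E=0$ and $HE^2=-2$, so $E^3=4$ by adjunction. Consecutive components $E,E'$ meet in a smooth rational curve of $H$-degree one, so $E^2E'+EE'^2=-1$. Hence $Z^3=m+2$ and $M^3=-m-8$. On $\mathcal S$ we have $M^3=-d(m+8)$.

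Let $\alpha=(i,1)$ and $\alpha'=(i,m)$, so that $M=F-(e_\alpha-e_{\alpha'})$ on fibers. Consider decompositions $M=\rho+\rho'$ into effective $(-2)$-classes on fibers $\mathcal S_t$. Here $\rho\notin L$ and $\rho\cdot(e_\alpha-e_{\alpha'})=1$.

By Lemma 2.1 (2) and the nefness of $D$, both summands are effective exactly when $(\rho\cdot e_\beta)_\beta=1_A$ with $\alpha\in A$ and $\alpha'\notin A$. The two summands have equal multiplicity. So if $s$ is the mass in question, the unordered decompositions have total multiplicity $ds/2$.

Suppose that $M|_{\mathcal S_t}$ is not a smooth rational curve. Then it has a component $C\notin L$ with $M\cdot C<0$. Since $F-M$ is effective, $M\cdot C=-1$. The flop of $C$ increases $M^3$ by the width of $C$, which is its multiplicity [R, §§5–6]. Among the effective $(-2)$-classes it only replaces $C$ by $-C$, so it removes exactly one decomposition.

After finitely many flops, $M$ is a $\mathbb P^1$-bundle over $B$. Then $0=K_{M/B}^2=M^3-4d$. Therefore $ds/2=d(m+12)$. ∎

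**Proposition 3.2.** *Let $T\subset I$ have even size, and put $\kappa=\kappa(T)$.*

1. *$|\nu|\le110+n$.*
2. *If $|T|\le4$, then $\Phi(T)=\kappa(16-\kappa)$. Thus $\Phi(T)=28,48,60,64$ for $\kappa=2,4,6,8$.*
3. *If $\kappa\ge8$, then $\Phi(T)\ge60$. If moreover $4\mid\kappa$, then $\Phi(T)\ge64$.*

*Proof.* (1) By (3.1), $c(1,0)+2|\nu|=264$. The vanishing cycles of a singular point of a fiber contribute the order of the local discriminant to $c(1,0)$. This order is at least the Milnor number. Since $b_2(\widetilde Y)=n+2$ and $b_3(\widetilde Y)\ge2$, we get
$$c(1,0)\ge48-e(\widetilde Y)\ge44-2n .$$

(2) For $v\in W$, let $s_j(v)=\sum c(1,w)(w\cdot v)^j$, summed over nonzero $w$ up to sign. The coefficient of $x^4$ in
$$\exp\big(-Q(v)E_2x^2/24\big)\,\phi(\tau,xv/2\pi i)$$
is a modular form of weight 14 [EZ, §3]. It is therefore a multiple of $E_{14}=1-24q+\cdots$. Comparing the first two coefficients gives
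$$s_4=\tfrac12Qs_2-3Q^2.\tag{3.2}$$

If $v=e_\alpha-e_\beta$ with $\alpha,\beta$ in different blocks, then $Q=4$ and $s_4=s_2$, so $s_2=48$. If $v$ is a root, Lemma 3.1 gives $s_2=2(n_i+12)-2(n_i-2)-4=24$. These values determine the quadratic form $s_2$, and hence
$$s_2=12Q,\qquad s_4=3Q^2.\tag{3.3}$$

Now choose $v\equiv1_T$ with $Q(v)=\kappa$. If $|T|\le4$, then $|w\cdot v|\le2$ for all relevant $w$. For integers $|x|\le2$, the polynomial $(4x^2-x^4)/3$ is the indicator of odd $x$. So $\Phi(T)=(4s_2-s_4)/3=\kappa(16-\kappa)$.

(3) With $v$ chosen in the same way, put
$$u(\tau)=\phi(\tau,v/2)=-1+(264-4\Phi(T))q+\cdots.$$
Then $u(-1/\tau)=\tau^{10}u^*(\tau)$, where
$$u^*=\sum c(m,w)\,q^{\,m-Q(w)/2+Q(2w+v)/8}.$$
The exponents of $u^*$ are positive and congruent to $\kappa/8$ modulo $\frac12$. Its coefficients are nonnegative below the exponent $\kappa/8$.

Define a form $p$ of weight $-8$ as follows, and write $p(-1/\tau)=\tau^{-8}p^*(\tau)$.

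- If $4\mid\kappa$, let $p=\eta(\tau)^{-8}\eta(2\tau)^{-8}=q^{-1}+8+\cdots$. Then $p^*=16q^{-1/2}+\cdots$.
- Otherwise let $p=(2E_2(2\tau)-E_2(\tau))\,\eta(\tau)^{-16}\eta(2\tau)^{-4}=q^{-1}+40+\cdots$. Then $p^*=2q^{-3/4}+56q^{-1/4}+\cdots$.

The product $up$ has period 1, and $u^*p^*$ has period 2. So $up$ is a weakly holomorphic form of weight 2 for $\Gamma_0(2)$. By the residue theorem, the constant term of $up+2u^*p^*$ vanishes.

Since $\kappa\ge8$, the constant term of $u^*p^*$ is nonnegative. This gives $\Phi(T)\ge64$ in the first case and $\Phi(T)\ge56$ in the second. In the second case we also have $\Phi(T)\equiv s_4(v)=3\kappa^2\equiv12\pmod{16}$, so $\Phi(T)\ge60$. ∎

We record a consequence of (2). Let $\{\alpha,\alpha'\}$ be a root pair, and let $\beta,\gamma$ be two other elements. The $\nu$-mass of the partitions separating both $\alpha$ from $\alpha'$ and $\beta$ from $\gamma$ is
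$$\delta(\beta,\gamma)=\tfrac12\big(\Phi(\alpha\alpha')+\Phi(\beta\gamma)-\Phi(\alpha\alpha'\beta\gamma)\big)=\begin{cases}4&\text{if }\{\beta,\gamma\}\text{ is a root pair,}\\8&\text{otherwise.}\end{cases}\tag{3.4}$$

### 3.3. Lowering an index

**Proposition 3.3.** *Suppose that $\mathbf r$ occurs, with $n\ge6$, $\sum r_i\le15$ and $r_1\ge3$. Then $(r_1-1,r_2,\dots,r_N)$ occurs.*

*Proof.* Put $\alpha=(1,1)$, $\alpha'=(1,2)$ and $J=I\setminus\{\alpha,\alpha'\}$.

*Claim. We have $\mu(\{\alpha\})>0$.*

Consider only partitions separating $\alpha$ from $\alpha'$. They have $\nu$-mass 28. Order $J$ as $\beta_1,\beta_2,\dots$, starting with one element from each of the $p$ blocks that meet $J$. For $m\ge3$ choose two earlier elements $x_m,y_m$, with $x_m$ in the block of $\beta_m$ if possible and $y_m$ outside it if possible.

A partition nontrivial on $J$ separates $\beta_1$ from $\beta_2$, or separates some $\beta_m$ from both $x_m$ and $y_m$. A partition of negative mass does exactly one of these things. The $m$-th condition has mass
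$$\tfrac12\big(\delta(\beta_m,x_m)+\delta(\beta_m,y_m)-\delta(x_m,y_m)\big),$$
which is 4 for $m\le p$ and 2 for $m>p$. So the partitions nontrivial on $J$ have mass at most $2(n-2+p)\le26$. The remaining partitions are $\{\alpha\}$ and $\{\alpha'\}$, and they have equal mass. This proves the claim.

Let $\widehat X\to X$ be the weighted blow-up that extracts $E_{1,1}$. Its singularities have the desired signature, and $Y$ is its economic resolution. The pull-back $D'$ of $-K_{\widehat X}$ is $H$ plus a positive combination of the other exceptional divisors. It is trivial on those divisors, so it is nef.

By Lemma 2.2, $-K_{\widehat X}$ is ample on the image $\widehat S$ of $S$. Hence the anticanonical contraction $\widehat X\to X'$ is birational, and it is an isomorphism near $\widehat S$. It is small because $\operatorname{Pic}Y\to\operatorname{Pic}S$ is injective. So $X'$ is a $\mathbb Q$-Fano 3-fold.

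By the claim, some $\mathcal S_t$ carries a $(-2)$-class $\rho$ with $\rho\cdot e_\alpha=1$ that is orthogonal to $F$ and to all other $e_\beta$. Thus $D'\cdot\rho=0$, and the effective cycle $\pm\rho$ is contracted on $X'$. If $aK_{X'}+bE_{1,1}$ is $\mathbb Q$-Cartier, its pull-back has degree $b$ on $\rho$, so $b=0$. Now apply Lemma 2.5 to $X'$. ∎

## 4. Proof of Theorem 1.2 (1)

The eleven signatures with $n\le4$ are realized by weighted complete intersections of codimension at most two [IF]. By Proposition 3.3, it remains to treat
$$(12),\ (9,3),\ (7,7),\ (8,2,2),\ (6,4,2),\ (4,4,4),\ (7,3,3),\ (5,5,3),\ (5,3,3,3),\ (3^5).$$
After some preliminaries, we go through these according to the value of $N$.

### 4.1. Preliminary results

**Lemma 4.1.** *Consider an irreducible family of Weierstrass models with $N$ rational sections and with lines $\ell_i$ for $n_i\ge2$. Assume the following.*

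(a) *Some member restricts on some line to a K3 surface with Picard lattice $L$. The given sections restrict to the $\sigma_i$, and the reducible fibers lie on the $\ell_i$.*

(b) *For the general member, the Kodaira fiber along $\ell_i$ has at least $n_i$ components. If $N=1$, they are not permuted by monodromy.*

(c) *Some member, possibly with zero discriminant, has no $(4,6)$-point. Alternatively, $n\ge10$ and the general member has no $(4,6)$-point on the $\ell_i$.*

*Then $\mathbf r$ occurs.*

*Proof.* Take a very general member and a very general line. By specialization, the Picard lattice is a primitive sublattice of $L$. Its rank is at least $n+1$ by the Shioda–Tate formula, so it equals $L$. If $N\ge2$, the sections mark two adjacent components of each reducible fiber, so the monodromy is trivial.

Having no $(4,6)$-point is an open condition, which settles the first alternative in (c). In the second, suppose that $o\notin\bigcup\ell_i$ is a $(4,6)$-point. The minimal elliptic surface over the generic line through $o$ is then rational. Its Picard number is at least $n+1>10$, which is impossible. Now apply Proposition 2.6. ∎

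For $N\le4$ we start from a very general K3 surface $S$ with Picard lattice $L$. Such surfaces exist by [Ni], since $\operatorname{rank}L\le13$ and $W^*/W$ has at most $N$ generators. They have $19-n$ moduli.

Contract the fiber components that miss the $\sigma_i$. By [LP, §§1.1–1.4], the complement of the sections is then given by

- $y^2=$ a monic cubic, if $N=1$;
- $y^2=$ a monic quartic, if $N=2$;
- a plane cubic with three fixed points $p_i$ at infinity, if $N=3$;
- two quadrics in $\mathbb A^3$ with four fixed general points $p_i$ at infinity, if $N=4$.

A coefficient of weight $j$ in [LP] is a binary form of degree $2j$.

Let $t_i$ be the point below the $i$-th reducible fiber. If $N=1$, the surface has an $A_{n-1}$-point over $t_1$. If $N\ge2$, the fiber over $t_i$ has two components, one of which contains only $p_i$. The surface has an $A_{n_i-2}$-point at one of their common points.

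We regard the base as the line $x_0=0$ in $\mathbb P^2$ and extend the coefficients. Nearby surfaces are again Du Val with trivial canonical class. So (b) can be checked on the extended equations.

Two elementary facts will be used repeatedly.

**(A)** Let an equation $\Theta(u,t)=0$ have a node on the fiber $t=0$. The surface has an $A_{m-1}$-point there exactly when the critical value of $\Theta(\,\cdot\,,t)$ has order $m$.

Suppose that the origin agrees with the critical point modulo $t^k$, where $2k\le m$. Then the linear terms are divisible by $t^k$, and the constant term by $t^{2k}$. If $2k<m$, the conic $t^{-2k}\Theta(t^ku,t)|_{t=0}$ is singular. Conversely, these conditions imply $m\ge2k$ and $m>2k$ respectively. For $k=1$ the divisibility holds at any singular point of the surface.

**(B)** For a nodal curve of genus one whose regular differential has residues $\pm\varrho$, the invariant $f$ is a fixed nonzero multiple of $\varrho^{-4}$. Suppose that a member has generically nodal fibers, and that the discriminant of the two branches is a smooth quartic $\Delta$. Then $f$ is a multiple of $\Delta^2$, and this member has no $(4,6)$-point.

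### 4.2. The signatures $(12)$ and $(9,3)$

For $(12)$, translate $x$ by a quartic form so that (A) applies with $k=5$ and $m=11$. We obtain
$$y^2=x^3+(ax+\ell^5b)^2+\ell(c_2x^2+\ell^5c_1x+\ell^{10}c_0),$$
where $a,b,c_2,c_1,c_0$ have degrees $2,1,3,2,1$. Let the coefficients range over all ternary forms of these degrees. Conditions (a) and (b) hold. Setting $b=c_1=c_0=0$ gives $\Delta=a^2+\ell c_2$, which is smooth in general. So (c) holds.

For $(9,3)$, put $P=\ell_1^3$ and translate the variable $h$ of the quartic by a quadratic form. A fiber is reducible exactly when the quartic is a square. So (A) gives
$$y^2=(h^2+ah+Pb)^2+\ell_1\ell_2(c_2h^2+Pc_1h+P^2c_0),\tag{4.1}$$
where $a,b,c_2,c_1,c_0$ have degrees $2,1,2,1,0$. We conclude in the same way, with $\Delta=a^2+\ell_1\ell_2c_2$.

### 4.3. The signature $(7,7)$

The surface $S$ has the form (4.1) with $P=\ell_1\ell_2^2$. This equation guarantees six components along $\ell_2$, but only four along $\ell_1$. We must therefore choose the extension with more care.

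At $t_1$ we have $a\ne0$, and in the chart $z=h/P$ there remains an $A_2$-point at $z=-b/a$. Hence $c_2z^2+c_1z+c_0$ vanishes there. If $b(t_1)=0$, then $c_0=0$, and $h=0$ gives a section disjoint from $\sigma_1$ and $\sigma_2$. By Lemma 2.2, $b(t_1)\ne0$.

With $w=P/h$, the equation becomes
$$y^2=G^2+\ell_1\ell_2w^2c,\qquad G=P+aw+bw^2,\quad c=c_2+c_1w+c_0w^2 .$$
Extend the coefficients so that $a\equiv b_0\eta^2$ and $b\equiv b_0\eta$ modulo $\ell_1$. Here $\eta=\eta_0\ell_2+x_0$, and $b_0,\eta_0$ are nonzero constants. Put $\xi=w+\eta$, and extend $c$ so that it vanishes on the line $\Lambda=\{\ell_1=\xi=0\}$. Then
$$G=b_0\eta w\xi+\ell_1G_1,\qquad G_1=\ell_2^2+a'w+b'w^2,\qquad c=2b_0u\xi+\ell_1u',$$
with linear forms $a',u,u'$ whose coefficients of $x_0$ are still free.

The quadratic part of the right-hand side along $\Lambda$ is
$$(\ell_1G_1-b_0w^2\xi)^2+\ell_1\ell_2w^2(2b_0u\xi+\ell_1u').$$
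It is a square exactly when
$$u(\ell_2u-2G_1)=w^2u'\quad\text{on }\Lambda.\tag{4.2}$$
By the $A_2$-point of $S$, this holds at the point $x_0=0$ of $\Lambda$, where $w\ne0$.

Choose the free coefficient of $u$ so that $u=2\ell_2$ at the point $w=0$ of $\Lambda$. Next choose that of $a'$ so that $\ell_2u-2G_1=\gamma w^2$ on $\Lambda$ for a constant $\gamma$. Then $u'=\gamma u$ at $x_0=0$, and we choose the last coefficient so that $u'=\gamma u$ on $\Lambda$. Now (4.2) holds, which gives (b).

Our family is obtained by adding multiples of $\ell_1^2$ to $c_2$. To check (c), write the quartic as $h^4+B_3h^3+B_2h^2+B_1h+B_0$. Up to constants,
$$f=B_2^2-3B_1B_3+12B_0,$$
$$g=72B_0B_2+9B_1B_2B_3-27B_1^2-27B_0B_3^2-2B_2^3.$$
On $\ell_1\cup\ell_2$, the form $f$ vanishes only where $a=0$. The zeros of $a$ on $\ell_2$ do not lie on $\ell_1$. So for the general member $c_2\ne0$ there, and $f$ has multiplicity two.

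The only zero of $a$ on $\ell_1$ is $\eta=0$, where $c_1=4b_0\ell_2\ne0$. Along the line $\eta=0$, the coefficients $B_3,B_2,B_0$ vanish to orders at least $1,2,3$, and $B_1$ vanishes to order exactly 2. So $g$ has order 4. Since $n=12$, condition (c) holds.

### 4.4. Three points

Write the cubic as $u_1u_2u_3+F_2+F_1+F_0=0$. Here $u_1+u_2+u_3=0$, the point $p_i$ lies on $u_i=0$, and $F_j$ has degree $j$ in $u$ with coefficients of degree $6-2j$. We may translate $u$ by quadratic forms.

*The even signatures.* Put $P=\prod\ell_i^{r_i/2-1}$, of degree 3. By (A), the equation becomes
$$u_1u_2u_3+(A_1u_2u_3+A_2u_1u_3+A_3u_1u_2)+PF_1'+P^2F_0'=0,$$
with quadratic forms $A_i$ such that $\ell_i\mid A_i$ whenever $r_i>2$. Let the coefficients range over ternary forms. Conditions (a) and (b) hold. Setting $F_1'=F_0'=0$ and $A_i=\ell_im_i$ gives
$$\Delta=\sum A_i^2-2\sum_{i<j}A_iA_j .\tag{4.3}$$
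This is the classical equation of a quartic in terms of three pairs of bitangents, and it is smooth in general. So (c) holds.

*The odd signatures.* Put $P=\prod\ell_i^{(r_i-3)/2}$, of degree 2. Apply (A), substitute $u=Pu'$, divide by $P^2$, and homogenize with a variable $w$. We obtain a surface of bidegree $(2,3)$ in $\mathbb P^1\times\mathbb P^2$.

Its fiber over $t_i$ contains a line $z_i=u_i'+\gamma_iw=0$ through $p_i$. This is immediate for $r_i=3$. For $r_i>3$ the line is a component of the singular conic in (A). Hence the equation is
$$Pz_1z_2z_3+wG=0,$$
where $G$ has bidegree $(2,2)$ and $G(t_i)$ is divisible by $z_i$.

Suppose the three lines had a common point. The value of $G$ there would be a quadratic form with three zeros, hence zero. This would give a section excluded by Lemma 2.2. So the $z_i$ are coordinates, we may take $w=z_1+z_2+z_3$, and
$$G=\sum_i(\ell_im_iz_jz_k+c_i\ell_j\ell_kz_i^2),\qquad\{i,j,k\}=\{1,2,3\}.$$

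Our family consists of the equations $\lambda Pz_1z_2z_3+wG=0$, with constants $\lambda,c_i$ and ternary linear forms $m_i$. Condition (a) holds, and reversing the substitution gives (b). The member with $\lambda=c_i=0$ has $\Delta$ as in (4.3), so (c) holds.

### 4.5. The signature $(5,3,3,3)$

Number the points so that $r_0=5$.

*Step 1. The surface.* The fiber over $t_0$ is the union of a line and a twisted cubic. One quadric of the pencil is singular at the $A_2$-point. It is a cone containing the twisted cubic, so its quadratic part $q$ is nondegenerate. Complete the square in the member with quadratic part $q$. The equations become
$$q(y)+\ell_0^2k=0,\qquad q'(y)+a\cdot y+\ell_0c=0,$$
where $k$ and the three entries of $a$ are quadratic forms, and $c$ is cubic. With $y=\ell_0z$ we get a surface in $\mathbb P^4$:
$$q(z)+k=0,\qquad\lambda\ell_0q'(z)+a\cdot z+c=0\qquad(\lambda=1).\tag{4.4}$$
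For each $i$ it contains a line through $p_i$ over $t_i$. For $i=0$ this is a component of the projectivized tangent cone of the $A_2$-point.

The cubics in (4.4) form a space of dimension 14. Each line imposes two conditions, one on $a(t_i)\cdot p_i$ and one on $c(t_i)$. The eight conditions are independent, so they leave dimension 6.

The choices of $q$, the lines and the cubic give $1+4+5$ parameters. From these we subtract the dimension of the stabilizer of $k$ in $\mathrm{GL}_2$. Since $S$ has nine moduli, $k$ has rank 2.

*Step 2. The extension.* Each of the four lines lies in a unique plane $\Lambda_i$ of a fixed ruling of the smooth quadric $q(z)+k+x_0^2=0$ in $\mathbb P^5$. The plane $\Lambda_i$ projects to a line $\ell_i\ni t_i$ tangent to the conic $k+x_0^2=0$. So no three $\ell_i$ are concurrent. Any two planes meet in a point over $\ell_i\cap\ell_j$.

Our family is the linear system of cubics as in (4.4), now with ternary coefficients, that contain the four planes. Without this condition the dimension is 29. Each plane imposes seven conditions, and the six intersection points give six relations among them. So the system has dimension at least 7.

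A member vanishing on $x_0=0$ has the form $x_0(A\cdot z+c')$ with $A\cdot p_i\in\mathbb C\ell_i$. This determines $A$ up to a scalar, and $A$ determines $c'$. Hence restriction onto the six-dimensional space of Step 1 is surjective, which gives (a). Reversing the substitution gives (b).

*Step 3. Condition (c).* Normalize $\sum p_i=0$. The members with $\lambda=0$ inject into the six-dimensional space of all $a$ with $a\cdot p_i=\ell_im_i$, so they fill it. In particular we may take $m_i=\sum_js_{ij}\ell_j$ for any skew matrix $(s_{ij})$. For these members $\Delta=q^*(a)$, where $q^*$ is the dual form. We check that it is smooth in general.

- Off the lines, $a$ takes arbitrary values, and Bertini's theorem applies.
- At $\ell_i\cap\ell_j$, the value of $a$ is the secant $p_ip_j$, so $\Delta\ne0$.
- Elsewhere on $\ell_i$, write $q^*(a)=\ell_im_ia'+a''^2$. The values of $m_i,a',a''$ are independent, and a singular point requires the two conditions $a''=m_ia'=0$.

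So (c) holds.

### 4.6. The signature $(3^5)$

By [LP], Smyth's space $\overline M_{1,5}(4)$ is $\mathbb P^5$, and $\mathcal O(1)$ is the Hodge bundle. For a pointed curve with a differential $\omega$, let $h_{jk}\omega$ have simple poles with residues $1,-1$ at $p_j,p_k$. The numbers $h_{jk}(p_l)-h_{jk}(p_m)$ span the linear forms on $\mathbb P^5$. We shall restrict the universal curve to a Veronese surface.

*Step 1. Five planes.* Fix $i$, and fix four points $t_j\in\mathbb P^1$ $(j\ne i)$ with cross-ratio $\lambda_i$. For a binary quadric $q$, attach a second $\mathbb P^1$ carrying $p_i$ at the roots of $q$, and put $\omega=dt/q$.

On the first component $h_{ji}=q(t,t_j)/(t-t_j)$, in terms of the polar form of $q$. The difference $h_{jk}=h_{ji}-h_{ki}$ vanishes at the roots of $q$, hence on the second component. So the coordinates of the curve are $a_{jl}-a_{kl}-a_{jm}+a_{km}$, where
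$$a_{jl}=\frac{q(t_j,t_l)}{t_l-t_j},\qquad a_{il}=a_{li}=0 .$$
These are linear in $q$ and define a plane $\Pi_i$. As $\lambda_i$ varies, these planes span $\mathbb P^5$. By (B), $f|_{\Pi_i}$ is a multiple of $(\operatorname{disc}q)^2$.

Take $t_j=\infty$ and $q=2t$. Then $a_{jl}=-1$ and $a_{kl}=(t_k+t_l)/(t_l-t_k)$ for $k,l\ne i,j$. Exchanging $i$ and $j$ and replacing $t$ by $1/t$ gives the same point of $\mathbb P^5$. So for general $\lambda_1,\dots,\lambda_5$, any two planes share a point $\varepsilon_{ij}$. In $\Pi_i$ it is the quadric $(t-t_j)(t-s_j)$, where $s_j$ moves with $\lambda_j$.

Therefore the four points $\varepsilon_{ij}$ in $\Pi_i$ are in general position, and they lie off the conic $\operatorname{disc}q=0$. The ten points span $\mathbb P^5$.

*Step 2. The Veronese surface.* Each plane gives one linear relation among its four vectors $\varepsilon_{ij}$, with nonzero coefficients. Ten vectors spanning $\mathbb C^6$ have only four independent relations, so these five are dependent. Each vector appears in exactly two of them. After rescaling we therefore have $\varepsilon_{ij}=-\varepsilon_{ji}$ and $\sum_j\varepsilon_{ij}=0$.

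This identifies $\mathbb C^6$ with $\bigwedge^2\mathbb C^4$ so that $\varepsilon_{ij}=v_i\wedge v_j$, where $v_1,\dots,v_5$ are general points of $\mathbb P^3$. The plane $\Pi_i$ consists of the lines through $v_i$.

Let $\Gamma$ be a general twisted cubic through the $v_i$. Its secant lines form a Veronese surface $\mathbb P^2=\operatorname{Sym}^2\Gamma\subset\mathrm G(2,4)$. The secants through $v_i$ form a line $\ell_i\subset\mathbb P^2$. Its image is a general conic of $\Pi_i$ through the four $\varepsilon_{ij}$, so it is transversal to $\operatorname{disc}q=0$.

Hence $f$ has multiplicity at most two at every point of $\ell_i$. Since $n=10$, this gives (c). It also shows that there is no curve of $(4,6)$-points.

The generic fiber is smooth, because these Veronese surfaces sweep out $\mathrm G(2,4)$, while the discriminant in $\mathbb P^5$ is irreducible of degree 12. So a general line gives a K3 surface $S$. The fiber class, the sections and the five fiber components span a copy of $L$.

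*Step 3. The Picard lattice.* The image of a general line is a ruling of a general quadric through the $v_i$. Together with the $\lambda_i$, this gives nine parameters. The fibration with its sections determines this conic, and it determines the $\lambda_i$ up to finitely many choices. So a very general $S$ has Picard number $11=\operatorname{rank}L$.

Identify $W$ with $\{(x_1,\dots,x_5)\in A_2^5:\sum x_{i,0}=0\}$, where $x_i=(x_{i,0},x_{i,1},x_{i,2})$. Its roots are the vectors $\pm(0,1,-1)$ in the five factors, and its determinant is $810=2\cdot3^4\cdot5$. The 3-part of $W^*/W$ consists of the words of sum zero in $(A_2^*/A_2)^5$.

A nonzero word of even norm is $\pm(1,1,1,0,0)$, up to permutation. So a proper even overlattice would contain a root such as
$$\tfrac13(2,-1,-1;\ -1,2,-1;\ -1,2,-1;\ 0;\ 0).$$
This root has nonzero product with the roots of two different fibers, which is impossible. Hence $\operatorname{Pic}S=L$, and (a) and (b) hold.

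This completes the proof of Theorem 1.2 (1). ∎

## 5. Proof of Theorem 1.2 (2) and (3)

We assume that $\mathbf r$ occurs and that $n\ge7$, as otherwise there is nothing to prove. We first describe the partitions that split a large block. Both assertions then follow from Proposition 3.2.

### 5.1. Preliminary results

**Lemma 5.1.** *Let the letters $\alpha,\beta,\gamma$ denote elements of three different blocks. The partitions inducing any one of the following patterns have $\mu$-mass at most 4:*

(i) $\beta_1\beta_2\,|\,\beta_3\alpha\alpha'$;

(ii) $\beta_1\beta_2\,|\,\beta_3\alpha\gamma$;

(iii) $\beta_1\gamma\,|\,\beta_2\alpha\alpha'$;

(iv) *a pattern of type $2\,|\,3$ on five elements of distinct blocks.*

*Proof.* By Fourier inversion, the $\nu$-mass of a pattern $A\,|\,J\setminus A$ on a five-element set $J$ is
$$-\frac18\sum_{T\subset J,\ |T|\text{ even}}(-1)^{|A\cap T|}\Phi(T).$$
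Proposition 3.2 (2) gives the values $3,2,3,4$. Passing to $\mu$ adds one in cases (i) and (ii). ∎

Fix a block $G$ of size $m\ge6$, and put $I'=I\setminus G$.

**Lemma 5.2.** *The partitions nontrivial on $G$, listed with their multiplicities $\mu$, have one of the following two forms. Here $\alpha,\alpha',\alpha''$ range over distinct elements of $G$, and $A,A_j,B_j$ are fixed subsets of $I'$.*

- Type I: *$\{\alpha\}\cup B_j$ for $1\le j\le16-m$, and $\{\alpha,\alpha'\}\cup A_j$ for $j=1,2$.*
- Type II: *$m=6$, with $\{\alpha\}\cup B_j$ for $1\le j\le12$, and $\{\alpha,\alpha',\alpha''\}\cup A$.*

*Proof.* Let $x_j$ be the $\mu$-mass inducing a given splitting of $G$ of type $j\,|\,m-j$, where $j\le m/2$. By (3.4), the $\mu$-mass separating two disjoint pairs in $G$ is $4+4$. So each pattern of type $2\,|\,2$ in $G$ has mass 4.

Such a pattern is induced by two splittings with $j=2$. For each $j\ge3$ it is induced by at least six splittings, except that there are two when $m=6$. In that case $x_3$ is even, since exchanging the two triples fixes no partition. So either $x_2=2$, or $m=6$ and $x_3=2$, and the other $x_j$ with $j\ge2$ vanish.

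Lemma 3.1 now gives $2m+24=2x_1+2(m-2)x_2+6x_3$, which determines $x_1$. The stated form follows from invariance under permutations of $G$. ∎

For $T'\subset I'$, we use the following notation.

- $a$ and $b$ are the numbers of the $A_j$ and of the $B_j$ that meet $T'$ in an odd set.
- $\nu^0$ is the restriction of $\nu$ to the partitions with one side contained in $I'$.
- $\Phi^0(T')$ is the $\nu^0$-mass of those whose side in $I'$ meets $T'$ in an odd set. Thus $|\nu^0|$ is twice the average of $\Phi^0$.
- $\Phi(t;T')$ is the value of $\Phi$ on the union of $T'$ with $t$ elements of $G$.

In Type I, counting gives
$$\Phi(t;T')=\Phi^0(T')+t(16-t)+b(m-2t)+a\Big(\tbinom m2-2t(m-t)\Big).\tag{5.1}$$
In Type II it gives
$$\Phi(t;T')=\Phi^0(T')+\theta+12t-t(6-t)+b(6-2t).\tag{5.2}$$
Here $\theta=10$ for odd $t$. For $t=0,2,4$ we have $\theta=0,12,8$ if $|A\cap T'|$ is even, and $\theta=20,8,12$ otherwise.

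### 5.2. Proof of Theorem 1.2 (2)

Let $m\ge7$, so that $G$ has Type I. Compare (5.1) with Proposition 3.2 (2).

- For $|T'|=1$ and $t=1,3$, we get $b+(m-4)a=3$.
- For $|T'|=2$ and $t=0,2$, we get $b+(m-2)a=2$ if $T'$ is a root pair, and $b+(m-2)a=4$ otherwise.

If $m\ge8$ or $|I'|\ge2$, these equations force $A_1=A_2=\emptyset$. Each element of $I'$ then lies in three of the $B_j$. Two elements lie in two common $B_j$ if they form a root pair, and in one otherwise.

Formula (5.1) now gives $\Phi=48$ on a set with $\kappa=12$ in each of the following cases:

- $m\ge12$, with $t=12$ and $T'=\emptyset$;
- $m\ge9$ and $I'\ne\emptyset$, with $t=9$ and $|T'|=1$;
- $m=8$ and $N\ge3$, with $t=8$ and $T'$ two elements of different blocks.

These cases contradict Proposition 3.2 (3). It remains to exclude $|I'|\ge3$.

Let $T'\subset I'$ have three elements. Then $60\le\Phi(7;T')=\Phi(1;T')+48-12b$ and $\Phi(1;T')\le64$, so $b\le4$. Let $c$ be the number of the $B_j$ containing $T'$. According as $T'$ meets one, two or three blocks, $b$ equals $4c-3$, $4c+1$ or $4c+3$.

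In the first case $c=1$, so some $B_j$ meets $T'$ in exactly $\{\beta_1,\beta_2\}$. In the second case $c=0$, so some $B_j$ meets $T'$ in exactly $\{\beta_1,\gamma\}$. Either way this $B_j$ gives $m-2\ge5$ partitions with pattern (i) or (iii), contradicting Lemma 5.1.

So all blocks of $I'$ are singletons, $m=7$, and no $B_j$ has three elements. If $|I'|\ge4$, we get six partitions with pattern (iv). Hence $\mathbf r=(8,2,2,2)$.

In this last case $b=3,4,3$ for $|T'|=1,2,3$. Formula (5.1) gives $\Phi^0=18,20,34$, so $|\nu^0|=37$. Therefore
$$|\nu|=63+42-21+37=121>110+n,$$
which contradicts Proposition 3.2 (1). ∎

### 5.3. Proof of Theorem 1.2 (3)

Suppose that $\sum\lfloor n_i/2\rfloor\ge6$. By (2), every block has size at most 6.

*Step 1. Among any six disjoint root pairs, three lie in a block of Type II.*

Let $T$ be the union of the six pairs. Suppose that no partition of positive $\mu$-mass separates three of them. Then Proposition 3.2 (2) and (3.4) give
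$$\Phi(T)=6\cdot28-2\cdot15\cdot4=48,$$
although $\kappa(T)=12$. So some such partition separates three pairs.

Its orbit under the three transpositions has eight elements. By (3.4), the $\mu$-mass separating two root pairs in different blocks is only 4. Hence the three pairs lie in one block $G$, and this block has Type II.

Now $\sum\lfloor n_j/2\rfloor\ge3$, where the sum runs over the blocks of $I'=I\setminus G$. If $I'$ is one block, then $\mathbf r=(7,7)$. We assume that it has at least two blocks and derive a contradiction. Put $n'=|I'|$.

*Step 2. The sets $B_j$.* Compare (5.2) with Proposition 3.2 (2), as before. We find that $A$ is $\emptyset$ or $I'$, and that each element of $I'$ lies in exactly two of the $B_j$. Two elements lie in one common $B_j$ if they form a root pair, and in none otherwise.

Thus the elements of a block are the edges of a star or a triangle on the twelve indices $j$, and different blocks use disjoint sets of indices. A triangle would give five partitions with pattern (ii). So every block is a star. It follows that $b=\kappa(T')$ for all $T'$, and that $\sum r_j\le12$ over the blocks of $I'$.

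Hence $n'\le10$. If $n'=10$, then $I'$ consists of two blocks of size at least 4. Taking two root pairs from each of the three blocks contradicts Step 1. So $6\le n'\le9$.

*Step 3. The total mass.* Formula (5.2) gives
$$\Phi(0;T')=\Phi^0+6\kappa(T'),\quad\Phi(3;T')=\Phi^0+37,\quad\Phi(4;T')=\Phi^0+48-2\kappa(T').$$
By Proposition 3.2 we obtain the following bounds.

- For even $|T'|$, we have $\Phi^0\ge24$, except that $\Phi^0=0$ on $\emptyset$ and $\Phi^0=16$ on root pairs.
- For odd $|T'|$, we have $\Phi^0\ge23$, and $\Phi^0\ge27$ if $4\mid\kappa(T')$.

Let $s$ be the number of root pairs in $I'$. Let $p$ be the proportion of the odd subsets of $I'$ with $4\mid\kappa(T')$. We have $|\nu|=72+20-15+|\nu^0|$, so Proposition 3.2 (1) gives
$$8+4p-\frac{24+8s}{2^{n'-1}}\le n'.\tag{5.3}$$

Summing $(-1)^{\kappa/2}$ block by block, we find
$$p=\frac12+\frac1{2^{n'+1}}\Big(\prod_j\operatorname{Re}(1+\sqrt{-1})^{r_j}-\prod_j\operatorname{Im}(1+\sqrt{-1})^{r_j}\Big).$$
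Each product has absolute value at most $2^{n'-3}$, and one of them vanishes if $n'$ is odd. So $p\ge3/8$, and $p\ge7/16$ for odd $n'$.

For $n'=6,7,8,9$ we have $s\le7,15,16,18$. The left-hand side of (5.3) is then at least
$$7,\qquad\tfrac{15}2,\qquad\tfrac{133}{16},\qquad\tfrac{291}{32}$$
respectively. Each of these exceeds $n'$, a contradiction. ∎

## References

[ABR] S. Altınok, G. Brown, M. Reid, *Fano 3-folds, K3 surfaces and graded rings*, arXiv:math/0202092.

[Be] A. Beauville, *Fano threefolds and K3 surfaces*, The Fano Conference, Univ. Torino, 2004.

[BIKMSV] M. Bershadsky, K. Intriligator, S. Kachru, D. Morrison, V. Sadov, C. Vafa, *Geometric singularities and enhanced gauge symmetries*, Nuclear Phys. B 481 (1996).

[Bo] R. Borcherds, *The Gross–Kohnen–Zagier theorem in higher dimensions*, Duke Math. J. 97 (1999).

[BK] G. Brown, A. Kasprzyk, *Kawamata boundedness for Fano threefolds and the Graded Ring Database*, arXiv:2201.07178.

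[BKR] G. Brown, M. Kerber, M. Reid, *Fano 3-folds in codimension 4, Tom and Jerry. Part I*, Compos. Math. 148 (2012).

[CD] S. Coughlan, T. Ducat, *Constructing Fano 3-folds from cluster varieties of rank 2*, Compos. Math. 156 (2020).

[EZ] M. Eichler, D. Zagier, *The theory of Jacobi forms*, Birkhäuser, 1985.

[FC] C. Fierro Cota, *Supergravity anomaly equations from modularity of Calabi–Yau threefolds*, arXiv:2512.18151.

[FKS] C. Fierro Cota, A. Klemm, T. Schimannek, *State counting on fibered CY-3 folds and the non-Abelian Weak Gravity Conjecture*, arXiv:2012.09836.

[GM] A. Grassi, D. Morrison, *Anomalies and the Euler characteristic of elliptic Calabi–Yau threefolds*, Commun. Number Theory Phys. 6 (2012).

[Ha] H. Hamm, *Lokale topologische Eigenschaften komplexer Räume*, Math. Ann. 191 (1971).

[IF] A. R. Iano-Fletcher, *Working with weighted complete intersections*, in Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.

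[KMPS] A. Klemm, D. Maulik, R. Pandharipande, E. Scheidegger, *Noether–Lefschetz theory and the Yau–Zaslow conjecture*, arXiv:0807.2477.

[LP] Y. Lekili, A. Polishchuk, *A modular compactification of $\mathcal M_{1,n}$ from $A_\infty$-structures*, arXiv:1408.0611.

[Na] N. Nakayama, *On Weierstrass models*, in Algebraic geometry and commutative algebra II, Kinokuniya, 1988.

[Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[R] M. Reid, *Minimal models of canonical 3-folds*, Adv. Stud. Pure Math. 1 (1983).

[Sa] T. Sano, *On deformations of $\mathbb Q$-Fano threefolds*, arXiv:1203.6323.

[Sm] D. Smyth, *Modular compactifications of $\mathcal M_{1,n}$*, arXiv:0808.0177.

[T1] H. Takagi, *On classification of $\mathbb Q$-Fano 3-folds of Gorenstein index 2. I, II*, Nagoya Math. J. 167 (2002).

[T2] H. Takagi, *Key varieties for prime $\mathbb Q$-Fano threefolds related with $\mathbb P^2\times\mathbb P^2$-fibrations. Parts I, II*, arXiv:2103.11086, arXiv:2111.14328.

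[T3] H. Takagi, *Constructing and characterizing prime $\mathbb Q$-Fano threefolds of genus one and with six $\frac12(1,1,1)$-singularities via key varieties*, arXiv preprint, July 2025.
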